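\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Freezing on the Thue-Morse quasi-crystal]
{A short proof of the freezing phase transition on the Thue-Morse quasi-crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bruin and Leplaideur that a potential of
size $n^{-a}$, $0<a<1$, at distance $2^{-n}$ from the Thue-Morse subshift freezes
on that subshift at positive temperature. Freezing follows from cutting a word
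greedily into Thue-Morse words. Uniqueness, full support and analyticity before
the transition follow from Jensen's inequality for return words. No transfer
operator and no bispecial word is used. A second counting argument covers the
borderline case $a=1$. Three examples show that the standing hypotheses of the
original proof cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A system \emph{freezes} if it reaches its ground state before the temperature
reaches zero. In the full shift, the first example is due to Hofbauer \cite{H},
and its ground state is a fixed point. Bruin and Leplaideur
\cite[Theorem 4]{BL} replaced the fixed point by a quasi-crystal, the Thue-Morse
subshift $\K$. They estimate an induced transfer operator by following the
\emph{accidents} of an orbit, that is, the times at which it fails to move away
from $\K$.

B\'edaride, Cassaigne, Hubert and Leplaideur \cite{BCHL} pointed out that this
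estimate has a gap: it does not count the words of $\K$ of a given length. They
prove freezing for potentials of size $1/n$, which implies it for $n^{-a}$,
$a<1$. Their proof uses accidents, the list of bispecial words, desubstitution,
and bounds on the powers of an infinite matrix. Chazottes, Kucherenko and Quas
\cite{CKQ} construct freezing potentials for arbitrary subshifts. For $\K$ they
come within logarithmic factors of $1/n$, so they too obtain freezing for $a<1$.
In the one-sided case they estimate entropy by means of two kinds of markers,
pins and superpins, placed along the orbit. Jiang, Li and Sun
\cite[Section 5.1]{JLS} give a related freezing criterion, for subshifts of
positive entropy, in terms of the numbers of admissible words and of minimal
forbidden words.

The proof below shares with \cite{CKQ} the idea of breaking an orbit into pieces
of $\K$. The simplification is that one greedy cut of a finite word is enough.
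An accident can make one piece cheap, but only if the next piece is long, and
concavity shows that the long piece pays for both. So accidents never have to be
located or counted.

\subsection{Statements of results}
Let $\s$ be the shift on $\Sigma=\{0,1\}^{\N}$, let $H$ be the substitution
$0\to01$, $1\to10$, and let $\K$ be the orbit closure of its fixed point
$\rho=01101001\dots$ The subshift $\K$ carries a single invariant probability
$\mu_\K$, see \cite{Q}. A word is \emph{legal} if it occurs in $\rho$. Let
$\delta(x)\in\{2,3,\dots,\infty\}$ be the length of the longest legal prefix of
$x$, so that $d(x,\K)=2^{-\delta(x)}$. For continuous $V:\Sigma\to\R$ put
$S_nV=\sum_{j<n}V\circ\s^j$ and
$$
\CP(\gamma)=\max_\mu\Big\{h_\mu-\gamma\int V\,d\mu\Big\},
$$
where $\mu$ runs over the invariant probabilities. The maximizers are the
\emph{equilibrium states} for $-\gamma V$.

Let $\CV_a$ be the class of continuous potentials which are positive off $\K$ and
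satisfy
$$
V(x)=n^{-a}+o(n^{-a})\quad\text{if } d(x,\K)=2^{-n}.
$$
A \emph{loop} at a word $u$ is a non-empty word $w$ such that $wu$ begins with
$u$. Set
$$
C(u)=\sup\big\{|S_{|w|}V(x)-S_{|w|}V(y)| : w \text{ is a loop at } u,\
x,y\in[wu]\big\}.
$$
We say that $V$ satisfies the \emph{local Bowen condition} if $C(u)<\infty$ for
every illegal $u$. It has \emph{locally constant Birkhoff sums} if, in addition,
$C(u)=0$ for at least one illegal $u$. If $V(x)$ is any function of $d(x,\K)$,
then $C(u)=0$ for all illegal $u$, because $\delta\circ\s^j$ is constant on
$[wu]$ for $j<|w|$.

\begin{theorem}[Phase transition]\label{thm:main}
Let $a\in(0,1)$ and $V\in\CV_a$. There is $\gamma_1\in(0,\infty)$ with the
following properties.
\begin{enumerate}
\item For $\gamma>\gamma_1$ we have $\CP(\gamma)=0$, and $\mu_\K$ is the only
equilibrium state for $-\gamma V$. For $\gamma<\gamma_1$ we have $\CP(\gamma)>0$.
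\item If $V$ satisfies the local Bowen condition, then for each $\gamma<\gamma_1$
there is exactly one equilibrium state, and it has full support.
\item If $V$ has locally constant Birkhoff sums, then $\CP$ is analytic on
$(-\infty,\gamma_1)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 4]{BL}, with the hypotheses that appear in the body of that
paper moved into the statement. There, positivity off $\K$ is treated as part of
the asymptotic notation (Subsection 2.3). The local Bowen condition is assumed
from Subsection 3.2 on, and the Birkhoff sums are taken to be constant on the
cylinders of the return map. Without these hypotheses the statement is false: the
Appendix shows that (1) fails for merely non-negative $V$, that (2) fails for
general $V\in\CV_a$, and that (3) fails under the local Bowen condition alone.

The case $a=1$ was left open in \cite{BL}, and freezing in this case is the main
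result of \cite{BCHL}. It also has a short proof.

\begin{theorem}[Borderline case]\label{thm:one}
Every invariant probability $\mu$ satisfies
$h_\mu\le 5\log 24\int\delta^{-1}\,d\mu$, and Theorem~\ref{thm:main} holds for
$a=1$ as well.
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:count} bounds entropy by energy. Subsection~\ref{sub:key} treats
the parameters with positive pressure, and Subsection~\ref{sub:main} completes
the proof of Theorem~\ref{thm:main}. Nothing after that point is needed for it.
Theorem~\ref{thm:one} is proved in Subsection~\ref{sub:one}, and the Appendix
contains the counterexamples.

\section{Counting words in the Thue-Morse shift-space}\label{sec:count}

\subsection{General results}
We use the variational principle \cite[Chapter 9]{W} in the following form. Let
$Y\subset\Sigma$ be a subshift, $L_n(Y)$ its set of words of length $n$, and
$\phi:\Sigma\to\R$ continuous. For any choice of points $x^w\in[w]$,
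\begin{equation}\label{eq:vp}
\lim_{n\to\infty}\frac1n\log\sum_{w\in L_n(Y)}e^{S_n\phi(x^w)}
=\max_{\mu(Y)=1}\Big\{h_\mu+\int\phi\,d\mu\Big\}.
\end{equation}
(By uniform continuity, the choice affects the sum only by a factor $e^{o(n)}$.)
Almost every ergodic component of a maximizer is a maximizer.

The only combinatorial estimate needed for Theorem~\ref{thm:main} is
\begin{equation}\label{eq:complexity}
\#L_\ell(\K)\le 8\ell .
\end{equation}
To see it, take $k$ with $\ell\le2^k<2\ell$. As $\rho=H^k(\rho)$, a legal word of
length $\ell$ starts at one of the first $2^k$ positions of one of the four words
$H^k(v)$, $|v|=2$. In particular $h_{\mu_\K}=0$.

\subsection{The greedy cut}
In this subsection $0<a<1$, $b=1-a$ and $\kappa=2^b-1>0$.

\begin{lemma}\label{lem:cut}
Every word $w$ of length $n$ is a concatenation $w_1\cdots w_N$ of non-empty
legal words such that, for all $x\in[w]$,
$$
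S_n(\delta^{-a})(x)\ \ge\ \kappa\sum_{i=1}^N|w_i|^b-\frac{n^b}{b}.
$$
\end{lemma}

\begin{proof}
Let $w_1$ be the longest legal prefix of $w$, let $w_2$ be the longest legal
prefix of what remains, and so on. Put $\ell_i=|w_i|$ and $\ell_{N+1}=0$. The
longest legal subword of $w$ starting at position $j\in[0,n)$ has length
$d_j=\min\{\delta(\s^jx),n-j\}$. If it starts in $w_i$, it cannot go past the end
of $w_{i+1}$, by maximality of $w_{i+1}$. So $d_j\le\ell_i+\ell_{i+1}$, also for
$i=N$. Since $\sum_{j<n}(n-j)^{-a}\le n^b/b$, we get
$$
S_n(\delta^{-a})(x)+\frac{n^b}{b}\ \ge\ \sum_{j<n}d_j^{-a}\ \ge\
\sum_{i=1}^N\frac{\ell_i}{(\ell_i+\ell_{i+1})^a}.
$$
Concavity gives $(s+t)^b\ge2^{-a}(s^b+t^b)$, and therefore
$$
\frac{\ell_i}{(\ell_i+\ell_{i+1})^a}\ \ge\ (\ell_i+\ell_{i+1})^b-\ell_{i+1}^b
\ \ge\ 2^{-a}\ell_i^b-(1-2^{-a})\ell_{i+1}^b .
$$
Sum over $i$ and note that $2^{-a}-(1-2^{-a})=\kappa$.
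\end{proof}

\begin{proposition}\label{prop:entropy}
There is $\beta>0$ such that $h_\mu\le\beta\int\delta^{-a}\,d\mu$ for every
invariant probability $\mu$.
\end{proposition}

\begin{proof}
Choose $\beta$ so large that $\sum_{\ell\ge1}8\ell e^{-\beta\kappa\ell^b}\le1$.
By Lemma~\ref{lem:cut} and \eqref{eq:complexity},
$$
\sum_{|w|=n}e^{-\beta S_n(\delta^{-a})(x^w)}\le
e^{\beta n^b/b}\sum_{N=1}^n\Big(\sum_{\ell\ge1}8\ell e^{-\beta\kappa\ell^b}\Big)^N
\le n\,e^{\beta n^b/b}=e^{o(n)}.
$$
Now apply \eqref{eq:vp} with $Y=\Sigma$ and $\phi=-\beta\delta^{-a}$.
\end{proof}

\section{Thermodynamic formalism}

\subsection{Return words and a key proposition}\label{sub:key}
As in \cite{L,BL}, we induce on a cylinder $J$. Let $\mu$ be ergodic with
$\mu(J)>0$, let $\tau$ be the first return time to $J$, and let $T=\s^\tau$. Then
$\nu=\mu(\cdot\cap J)/\mu(J)$ is $T$-invariant, and the formulas of Abramov and
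Kac (see \cite{P}) state that
\begin{equation}\label{eq:AK}
h_\nu(T)=\frac{h_\mu}{\mu(J)},\qquad
\int S_\tau\phi\,d\nu=\frac1{\mu(J)}\int\phi\,d\mu
\quad\text{for bounded }\phi .
\end{equation}
The estimate \eqref{eq:mass} below is modelled on Bowen's uniqueness argument
\cite{B}, and the last step uses a renewal equation, as in Hofbauer's example.

\begin{proposition}\label{prop:key}
Let $V$ be continuous, vanish on $\K$ and satisfy the local Bowen condition. If
$\CP(\gamma)>0$, then $-\gamma V$ has exactly one equilibrium state, and it has
full support. If moreover $V$ has locally constant Birkhoff sums, then $\CP$ is
analytic near $\gamma$.
\end{proposition}

\begin{proof}
The potential $\phi=-\gamma V-\CP(\gamma)$ has pressure zero. Let $u$ be an
illegal word and $J=[u]$. For $k\ge1$, let $R_k$ be the set of loops $w$ at $u$
such that $u$ occurs exactly $k+1$ times in $wu$. The elements of $R_1$ are the
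\emph{return words}. Cutting at the occurrences of $u$ shows that concatenation
is a bijection from $(R_1)^k$ to $R_k$. For a loop $w$ and a set $A$ of loops,
put
$$
q(w)=\min_{[wu]}e^{S_{|w|}\phi},\qquad q(A)=\sum_{w\in A}q(w).
$$
Since $ww'u$ begins with $wu$, we have $q(ww')\ge q(w)q(w')$.

\medskip\noindent\emph{Step 1: $q(R_k)\le1$.}
For $\eps>0$, formula \eqref{eq:vp} gives
$$
\sum_{j\ge1}\Big(\sum_{w\in R_k}q(w)e^{-\eps|w|}\Big)^j\le
\sum_{n\ge1}e^{-\eps n}\sum_{|w|=n}\max_{[w]}e^{S_n\phi}<\infty .
$$
So the sum in brackets is less than $1$. Let $\eps\to0$.

\medskip\noindent\emph{Step 2: likely sets have large weight.}
Let $\mu$ be an ergodic equilibrium state with $\mu(J)>0$. Write $\nu(w)$ for
$\nu([wu])$; this is a probability on each $R_k$. The partition
$\{[ru]\}_{r\in R_1}$ generates for $T$. It has finite entropy, because
$\int\tau\,d\nu<\infty$ and there are at most $2^n$ words of length $n$. Put
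$D=|\gamma|C(u)$. By \eqref{eq:AK} and $h_\mu+\int\phi\,d\mu=0$,
$$
-\sum_{w\in R_k}\nu(w)\log\nu(w)\ge kh_\nu(T)=-k\int S_\tau\phi\,d\nu
\ge-\sum_{w\in R_k}\nu(w)\log q(w)-D,
$$
that is,
\begin{equation}\label{eq:rel}
\sum_{w\in R_k}\nu(w)\log\frac{q(w)}{\nu(w)}\ \ge\ -D .
\end{equation}
Let $A\subset R_k$ with $\nu(A)\ge\frac12$. Apply Jensen's inequality separately
on $A$ and on $R_k\setminus A$. By Step 1, the left side of \eqref{eq:rel} is at
most $\log2+\frac12\log q(A)$. Hence, for all $k$ and $A\subset R_k$,
\begin{equation}\label{eq:mass}
\nu(A)\ge\tfrac12\quad\Longrightarrow\quad q(A)\ge c_0:=\tfrac14e^{-2D}.
\end{equation}

\medskip\noindent\emph{Step 3: full support.}
Let $\mu$ be any ergodic equilibrium state. Since $\CP(\gamma)>0$, it is not
$\mu_\K$, so we can choose the illegal word $u$ with $\mu([u])>0$. Suppose that
$\nu(v)=0$ for some $v\in R_k$, and let $A=R_k\setminus\{v\}$. By $T$-invariance,
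the set $A^j$ of concatenations of $j$ words of $A$ has $\nu(A^j)=1$. The sets
$A^jvA^{M-j}$, $0<j<M$, are disjoint subsets of $R_{(M+1)k}$. So Step 1 and
\eqref{eq:mass} give $(M-1)c_0^2\,q(v)\le1$, which is false for large $M$. Thus
$\nu(v)>0$ for every loop $v$. For any word $y$, the word $uy$ is a loop, so
$\mu([y])\ge\mu([uyu])>0$.

\medskip\noindent\emph{Step 4: uniqueness.}
Suppose there are two ergodic equilibrium states. Both charge $J$ by Step 3, and
their induced measures $\nu,\nu'$ are mutually singular. So, given $M$, there are
$k$ and a partition $R_k=A\sqcup B$ with $\nu(A),\nu'(B)\ge1-\frac1{2M}$. By
$T$-invariance, $\nu(A^j),\nu'(B^j)\ge\frac12$ for $j\le M$. The sets
$A^jB^{M-j}$, $0<j<M$, are disjoint subsets of $R_{Mk}$. Hence $(M-1)c_0^2\le1$,
again false for large $M$. Uniqueness follows by ergodic decomposition.

\medskip\noindent\emph{Step 5: analyticity.}
Now take an illegal $u$ with $C(u)=0$. By Jensen's inequality, the left side of
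\eqref{eq:rel} is at most $\log q(R_k)\le0$. As $D=0$, equality holds, which
forces
\begin{equation}\label{eq:iid}
\nu=q\quad\text{on every }R_k .
\end{equation}
Let $s(r)$ be the value of $S_{|r|}V$ on $[ru]$, and let
$$
F(t,z)=\sum_{r\in R_1}e^{-ts(r)-z|r|}.
$$
By \eqref{eq:iid}, $F(t,\CP(t))=1$ whenever $\CP(t)>0$.

Let $Y\supset\K$ be the subshift of sequences in which $u$ does not occur. No
measure on $Y$ has full support, so the maximum in \eqref{eq:vp} is negative for
$Y$ and $\phi$. A return word with its first letter removed does not contain $u$.
It is a word of $Y$, since it can be continued by repeating the letter that $u$
does not end with. Therefore $\sum_{r\in R_1,|r|=n}q(r)$ decays exponentially in
$n$. As $|s(r)|\le\|V\|_\infty|r|$, the series $F$ converges uniformly on a
complex neighborhood of $(\gamma,\CP(\gamma))$. At that point
$\partial_zF=-\sum_r|r|q(r)\ne0$. Since $\CP$ is continuous, the implicit function
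theorem shows that it is analytic near $\gamma$.
\end{proof}

\subsection{The potential $n^{-a}$: Proof of Theorem~\ref{thm:main}}\label{sub:main}
The ratio $V/\delta^{-a}$ tends to $1$ near $\K$, and it is continuous and
positive on each compact set $\{\delta\le n\}$. So $V$ lies between two positive
multiples of $\delta^{-a}$. In particular $V=0$ on $\K$, and $\int V\,d\mu>0$ for
every invariant $\mu\ne\mu_\K$. Define
$$
\gamma_1=\sup_{\mu\ne\mu_\K}\frac{h_\mu}{\int V\,d\mu}.
$$
This number is positive, and it is finite by Proposition~\ref{prop:entropy}. If
$\gamma>\gamma_1$, then $h_\mu-\gamma\int V\,d\mu$ is zero for $\mu_\K$ and
negative for every other $\mu$. If $\gamma<\gamma_1$, it is positive for some
$\mu$. This proves (1), and Proposition~\ref{prop:key} gives (2) and (3). \qed

\begin{remark}
The absence of a transition for $a>1$ \cite[Theorem 3]{BL} follows as well, under
the same regularity hypotheses. All words of length $2$ are legal, so
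$\delta\ge2^k$ along the orbit of every point of $H^k(\Sigma)$. Keeping only the
words $H^k(v)$ in \eqref{eq:vp} gives
$\CP(\gamma)\ge2^{-k}\log2-O(2^{-ka})$, which is positive for large $k$. So
Proposition~\ref{prop:key} applies to every $\gamma$. \hfill$\blacksquare$
\end{remark}

\subsection{The potential $1/n$: Proof of Theorem~\ref{thm:one}}\label{sub:one}
For $a=1$ a piece of length $\ell$ can no longer pay for the factor $8\ell$. We
therefore let consecutive pieces overlap, so that each nearly determines the
next. We use Thue's theorem that two occurrences of the same word in $\rho$ never
overlap \cite[Section 2.2]{Lo}. In particular $000$ and $111$ are illegal.

\begin{lemma}\label{lem:double}
A legal word $y$ of length $2^k$ is a prefix of at most six legal words of length
$2^{k+1}$.
\end{lemma}

\begin{proof}
A legal word of length $2^{k+1}$ starts at one of the first $2^k$ positions of
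$H^k(v)$, where $v$ is one of the six legal words of length $3$. For each $v$,
Thue's theorem allows $y$ to start at no more than one of these positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $|w|=n$ and $x=w000\dots$ Put $t_0=0$. Given $t_i\le n$, let
$m_i\in\{1,2,4,\dots\}$ be determined by
$$
2m_i\le\delta(\s^{t_i}x)<4m_i,
$$
let $W_i$ be the legal prefix of $\s^{t_i}x$ of length $2m_i$, and put
$t_{i+1}=t_i+m_i$. Since $000$ is illegal, $2m_i\le n-t_i+2$. So $t_i<n$ implies
$t_{i+1}\le n$. We stop at the index $N\le n$ with $t_N=n$, and there $m_N=1$.

The second half of $W_i$ is a legal prefix of $\s^{t_{i+1}}x$, so $m_i<4m_{i+1}$.
Thus $2m_{i+1}=2^{k_i}m_i$ with an integer $k_i\ge0$, and
\begin{equation}\label{eq:telescope}
\log_2m_0+\sum_{i<N}k_i=N .
\end{equation}

For $t_i\le j<t_{i+1}$ we have
$\delta(\s^jx)\le m_i+\delta(\s^{t_{i+1}}x)<m_i(1+2^{k_i+1})$. The function
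$k\mapsto1/(1+2^{k+1})$ is convex and decreasing on $[0,\infty)$, and the mean of
the $k_i$ is at most $1$. Hence
$$
S_n(\delta^{-1})(x)\ \ge\ \sum_{i<N}\frac1{1+2^{k_i+1}}\ \ge\ \frac N5 .
$$

Next we count the words $w$ with a given $N$. By \eqref{eq:telescope} there are
at most $\binom{2N}{N}\le4^N$ sequences $(k_i)$, and each determines all the
$m_i$. The word $W_0$ arises from its first two letters by $\log_2m_0$ doublings
of the length, and $W_{i+1}$ arises from the second half of $W_i$ by $k_i$
doublings. This makes $N$ doublings in all, each with at most six outcomes by
Lemma~\ref{lem:double}. The $W_i$ determine $w$, so there are at most
$4\cdot24^N$ such words. For $\beta=5\log24$ we obtain
$$
\sum_{|w|=n}e^{-\beta S_n(\delta^{-1})(w000\dots)}\le
\sum_{N=1}^n4\cdot24^Ne^{-\beta N/5}=4n .
$$
The entropy bound follows from \eqref{eq:vp}. With this bound in place of
Proposition~\ref{prop:entropy}, Subsection~\ref{sub:main} applies to $a=1$.
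\end{proof}

\section*{Appendix: The hypotheses of Theorem~\ref{thm:main}}

Irregular potentials are known to produce irregular pressure functions, see
\cite{DM,KQ}. The following examples show that prescribing $V$ near $\K$ does not
prevent this. Fix $a\in(0,1)$.

\begin{example}[Part (1) needs positivity]
Let $V=0$ on $[000]$ and $V=\delta^{-a}$ elsewhere. Then
$h_\mu-\gamma\int V\,d\mu=0$ both for $\mu_\K$ and for the Dirac measure at
$0^\infty$. So $\mu_\K$ is never the only equilibrium state.
\end{example}

\begin{example}[Part (2) needs more than continuity]
Let $Y$ be the subshift with at most one $1$ in any six consecutive letters, and
let $\bar Y$ be its image under $0\leftrightarrow1$. Their words of length $6$
contain $000$ or $111$, so they are illegal. Let $\theta\in(0,\log2)$ be the
entropy of $Y$. Words of $Y$ can be joined freely by inserting $00000$, so
$\#L_\ell(Y)\le e^{\theta(\ell+5)}$.

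Define $\delta_X$ like $\delta$, using the subshift $X=\K\cup Y\cup\bar Y$, and
let $g=\one_{\{\delta<6\}}$. The proof of Lemma~\ref{lem:cut} applies unchanged
to $X$. A piece of length $\ell$ taken from $Y$ or $\bar Y$ contributes at least
$\ell-5$ to $S_ng$. Choose $\beta$ with
$\sum_\ell(8\ell+2e^{10\theta})e^{-\beta\kappa\ell^b}\le1$. The proof of
Proposition~\ref{prop:entropy} then gives
$$
h_\mu\le\int(\beta\delta_X^{-a}+\theta g)\,d\mu\quad\text{for every invariant }\mu.
$$
Take $0<\eta<\theta/\beta$ and $V=\delta_X^{-a}+\eta g$. Then $V=\delta^{-a}$ on
$\{\delta\ge6\}$ and $V\ge\eta$ elsewhere, so $V\in\CV_a$. For
$\beta<\gamma<\theta/\eta$,
$$
h_\mu-\gamma\int V\,d\mu\le(\theta-\gamma\eta)\int g\,d\mu\le\theta-\gamma\eta,
$$
with equality for the measures of maximal entropy of $Y$ and of $\bar Y$. So
$\CP(\gamma)=\theta-\gamma\eta>0$ on this interval, and there are two equilibrium
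states without full support. As $\CP(0)=\log2\ne\theta$, the pressure is not
analytic on $[0,\gamma_1)$ either.
\end{example}

\begin{example}[Part (3) needs more than the local Bowen condition]
Let $\lambda$ be the $(\frac12,\frac12)$-Bernoulli measure. Fix $n_0\ge3$ with
$\sum_{n\ge n_0}n^{-3}<2^{-a}-\int\delta^{-a}d\lambda$, and consider the
potentials
$$
V=\delta^{-a}+\sum_{n\ge n_0}n^{-3}\one_{B_n},
$$
where each $B_n$ is a union of illegal $n$-cylinders. The added sum is
$O(\delta^{-2})$, so $V\in\CV_a$. Also $C(u)\le\sum n^{-2}$ for every illegal
$u$. Suppose that the pressure $\CP_V$ of every such $V$ is analytic at $0$.

Equilibrium states tend to $\lambda$ as $\gamma\to0$, since their entropy tends
to $\log2$. So $G_V(\gamma)=(\log2-\CP_V(\gamma))/\gamma$ is bounded and analytic
at $0$, with $G_V(0)=\int V\,d\lambda$. Hence, for some integer $M=M(V)$,
\begin{equation}\label{eq:diff}
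\Big|\sum_{j=0}^{25}(-1)^j\binom{25}{j}G_V(jt)\Big|\le Mt^{25}
\quad\text{for all }t>0 .
\end{equation}
The sequences $(B_n)$ form a compact product of finite sets, and for fixed $M$
condition \eqref{eq:diff} is closed. By Baire's theorem there are $M$, $L\ge n_0$
and $B_{n_0},\dots,B_L$ such that \eqref{eq:diff} holds for every choice of the
later $B_n$. Let $U$ be the potential for which all later $B_n$ are empty, and
let $\mu_\gamma$ be an equilibrium state for $-\gamma U$.

Let $n>L$, let $B$ be a union of illegal $n$-cylinders, and put
$W=U+n^{-3}\one_B$. Then $G_W(0)-G_U(0)=n^{-3}\lambda(B)$, and the definition of
pressure gives $0\le G_W(\gamma)-G_U(\gamma)\le n^{-3}\mu_\gamma(B)$ for
$\gamma>0$. Applying \eqref{eq:diff} to $U$ and $W$, we find
\begin{equation}\label{eq:contra}
\lambda(B)\le2^{25}\max_{1\le j\le25}\mu_{jt}(B)+2Mn^3t^{25}.
\end{equation}

For the potential $U$ and the word $u=0^L$ we have $C(u)=0$, so $q$ is
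multiplicative. By \eqref{eq:iid}, for small $\gamma\ge0$ the successive return
words to $[u]$ are independent under the measure induced by $\mu_\gamma$. Each
equals the one-letter word $0$ with probability
$$
e^{-\gamma U(0^\infty)-\CP_U(\gamma)}\le\tfrac12e^{-c\gamma},\qquad
c=U(0^\infty)-\int U\,d\lambda>0 .
$$
For $\mu_0=\lambda$ this probability is $\frac12$, and the mean return time is
$2^L$.

Take $n=k^2$ and $t=k^{-1/4}$ with $k\to\infty$. Let $B$ be the set of points of
$[u]$ whose first $k$ return words have total length at most $n-L$ and include at
least $k/2$ copies of $0$. Markov's inequality and the symmetry of the binomial
law give $\lambda(B)\ge2^{-L}(\frac12-o(1))$. Chebyshev's inequality gives
$\mu_{jt}(B)=O(k^{-1}t^{-2})=O(k^{-1/2})$ for $1\le j\le25$. Finally
$n^3t^{25}=k^{-1/4}$. This contradicts \eqref{eq:contra}, so some $\CP_V$ is not
analytic at $0$.
\end{example}

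\end{document}
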